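\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Iterated Az\'ema--Yor Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ob\l\'oj and Spoida that their iterated Az\'ema--Yor stopping times embed $n$ prescribed marginals, with an explicit law for the maximum. The proof uses optional stopping and the first-order condition at a minimum. It needs no excursion theory and no differentiation of the stopping boundaries.

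The hypothesis stated in the original preprint omits a condition at level zero of the maximum, and we show by an example that the statement fails without it. The condition we add is necessary, so the theorem is proved in every case in which it is true. The same argument characterises the marginals for which the construction works.
\end{abstract}

\section{Introduction}

This paper concerns the Skorokhod embedding problem with several marginals. One is given centred laws $\mu_1,\dots,\mu_n$, increasing in convex order, and a continuous local martingale $B$ started at zero. The task is to find stopping times $\tau_1\le\dots\le\tau_n$ such that $B_{\tau_i}\sim\mu_i$ and $(B_{t\wedge\tau_n})$ is a uniformly integrable martingale. For $n=1$, Az\'ema and Yor \cite{AY} stop $B$ when it falls to a suitable function of its running maximum $\bar B$; see \cite{Ob} for a survey. Ob\l\'oj and Spoida \cite{OS} extended this construction to any $n$, under an assumption on the marginals. Our aim is to give an elementary proof of their theorem.
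\medskip

\noindent\textbf{The problem and main results}.
In \cite{OS} the $n$-th boundary $\xi_n(y)$ is defined as a minimiser of
\[
x\mapsto\frac{c_n(x)-g_n(x,y)}{y-x},
\]
where $c_n$ is the call price function of $\mu_n$ and the penalty $g_n$ is pieced together from the earlier boundaries. The minimal value $K_n(y)$ turns out to be $\PP[\bar B_{\tau_n}\ge y]$. The original proof derives one differential equation in $y$ for $K_n$ and, by excursion theory, another for the law of the maximum. Much of the labour goes into the regularity of $\xi_n$ and $K_n$ at points where boundaries meet.

We make two changes. First, we carry through the induction the formula
\begin{equation}\label{eq:intro}
g_n(x,y)=\EE\big[(x-B_{\tau_{n-1}})^+;\ \bar B_{\tau_{n-1}}\ge y\big].
\end{equation}
The earlier boundaries then drop out of the analysis, and their crossings play no role. Second, we identify the law of $B_{\tau_n}$ before that of the maximum, working in the variable $x$. If $D$ is the difference between the put prices of $\mu_n$ and of $B_{\tau_n}$, and $\eta$ is the inverse of $\xi_n$, the penalty cancels and leaves
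\[
D(x)=-(\eta(x)-x)\,D'(x)\qquad\text{for almost every }x.
\]
Since $\eta(x)\ge x$, the function $D^2$ is non-increasing. It vanishes at $-\infty$, so $D=0$. The law of the maximum follows at once. The cases $n=1,2$ are not assumed: they are proved by the same argument.

One correction to the statement is needed. The assumption in \cite{OS} is imposed only at levels $y>0$, and Section~\ref{sec:example} gives two laws which satisfy it but are not embedded. We add a condition at $y=0$ and show that it is implied by the conclusion, so nothing is lost. Here and below \cite{OS} is quoted from its arXiv version; we have not compared the wording of the assumption with that of the journal version.
\medskip

\noindent\textbf{Motivation and earlier work}.
The interest of the embedding is that it maximises $\bar B_{\tau_n}$ in stochastic order and so gives sharp robust bounds for lookback options. This was proved by Henry-Labord\`ere, Ob\l\'oj, Spoida and Touzi \cite{HOST}, and taken to a continuum of marginals by K\"allblad, Tan and Touzi \cite{KTT}. Before \cite{OS}, Hobson \cite{Ho} had treated a general starting law, Brown, Hobson and Rogers \cite{BHR} the case $n=2$, and Madan and Yor \cite{MY} marginals with ordered barycentre functions. Beiglb\"ock, Cox and Huesmann \cite{BCH} later removed the technical assumption by means of a monotonicity principle. Their solution arises as the optimiser of a variational problem rather than from an explicit recursion.

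Several of our ingredients are borrowed. The optional stopping identity behind Lemma~\ref{lem:stop} is classical, see Blackwell and Dubins \cite{BD} and Rogers \cite{Ro}, and identifying the stopped law through martingale identities goes back to \cite{AY}. The description of the boundary by supporting lines is from \cite{BHR}. The first-order condition, and a multi-period form of Lemma~\ref{lem:path}, are in \cite{OS}. An expectation of the same type as \eqref{eq:intro} appears in \cite[Section~4.2]{OS}, as a correction term in a formal treatment of $n=3$. Our proof that the boundary is monotone is a comparative statics argument in the spirit of Topkis \cite{To}. What we add is the use of \eqref{eq:intro} as the induction hypothesis, the resulting verification through $D$, and the results of Section~\ref{sec:discussion}.
\medskip

\noindent\textbf{Organisation of the paper}.
Section~\ref{sec:main} recalls the construction and states the theorem. Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:discussion}, which the proof does not use, gives the counterexample and a necessary and sufficient condition.

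\section{Main Result}\label{sec:main}

We work on a filtered probability space satisfying the usual conditions. The process $B$ is a continuous local martingale with $B_0=0$, $\langle B\rangle_\infty=\infty$ and no intervals of constancy, almost surely. Put $\bar B_t=\sup_{s\le t}B_s$ and $H_y=\inf\{t\ge0:B_t=y\}$, and write $\EE[U;A]$ for $\EE[U\mathbf 1_A]$.

By the Dambis--Dubins--Schwarz theorem \cite[Chapter~V]{RY}, $B$ is a Brownian motion run with a continuous, strictly increasing and unbounded clock. Hence $B$ is almost surely unbounded above and below, and for each fixed $y\ge0$, almost surely,
\begin{equation}\label{eq:osc}
B-y\text{ takes both signs in every interval }(H_y,H_y+\delta),\quad\delta>0.
\end{equation}

\subsection{Definitions}

Let $\mu_1,\dots,\mu_n$ be integrable probability measures on $\R$. Denote by $l_i$ and $r_i$ the left and right ends of the support of $\mu_i$, and set $c_i(x)=\int(u-x)^+\mu_i(\dd u)$.

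\begin{Definition}[Boundaries]\label{def:xi}
Start from $c_0\equiv0$, $K_0\equiv0$ and $\xi_0\equiv-\infty$. For $i\ge1$, $y\ge0$ and real $x\le y$ let
\begin{align*}
\imath_i(x;y)&=\max\{k\in\{0,\dots,i-1\}:\xi_k(y)<x\},\\
g_i(x,y)&=c_k(x)-(y-x)K_k(y),\qquad\text{where }k=\imath_i(x;y),\\
F_i(x,y)&=\frac{c_i(x)-g_i(x,y)}{y-x},\qquad x<y.
\end{align*}
Extend $F_i(\cdot,y)$ to $[-\infty,y]$ by its limits at the two ends. Then $K_i(y)$ is the minimum of $F_i(\cdot,y)$ and $\xi_i(y)$ is its largest minimiser.
\end{Definition}

This is the definition of \cite[Sections~2.1--2.2]{OS}, where $c_i-g_i$ is called $c^i$. The existence of the limits and of the minimiser is established in the course of the proof.

\begin{Definition}[Embedding]\label{def:tau}
Let $\tau_0=0$ and
\[
\tau_i=\inf\{t\ge\tau_{i-1}:B_t\le\xi_i(\bar B_t)\},\qquad i=1,\dots,n.
\]
In particular $\tau_i=\tau_{i-1}$ when $B_{\tau_{i-1}}\le\xi_i(\bar B_{\tau_{i-1}})$.
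\end{Definition}

\subsection{Restrictions on Measures}

\begin{Assumption}\label{ass}\leavevmode
\begin{itemize}
\item[(i)] Each $\mu_i$ is centred, and $c_1\le\dots\le c_n$.
\item[(ii)] For $2\le i\le n$ and $0<y<r_i$, the function $F_i(\cdot,y)$ has exactly one minimiser in $[l_i,y]$. If this minimiser is less than $y$, then $c_i(y)>c_{\imath_i(y;y)}(y)$.
\item[(iii)] For $2\le i\le n$, if $c_i(a)=c_{i-1}(a)$ for some $a\le0$, then $c_i=c_{i-1}$ on $(-\infty,a]$.
\end{itemize}
\end{Assumption}

\begin{Remark}[Condition (iii)]
Conditions (i) and (ii) are the assumption of \cite{OS}. Condition (iii) holds if $c_i>c_{i-1}$ on $(l_i,0]$, which by \eqref{eq:F} below is what (ii) would demand at $y=0$. Under (i) and (ii) it is necessary for the conclusions of the next theorem, see Theorem~\ref{thm:iff}.
\end{Remark}

\subsection{The Main Result}

\begin{Theorem}[Main Result, {cf.\ \cite[Theorem~2.6]{OS}}]\label{thm:main}
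Let Assumption~\ref{ass} hold. Then, for $i=1,\dots,n$, the time $\tau_i$ is almost surely finite, $B_{\tau_i}\sim\mu_i$, and
\[
\PP[\bar B_{\tau_i}\ge y]=K_i(y)\qquad\text{for all }y\ge0.
\]
Moreover $(B_{t\wedge\tau_n})_{t\ge0}$ is a uniformly integrable martingale.
\end{Theorem}

\section{Proof of the Main Result}\label{sec:proof}

We begin with an identity valid for all monotone boundaries. The rest of the section is a single induction step.

\subsection{Optional Stopping}

\begin{Lemma}[Position and Maximum]\label{lem:stop}
Let $k\ge0$, suppose that $\xi_1,\dots,\xi_k$ are non-decreasing and finite on $(0,\infty)$, and put $\rho=\tau_k$. Then $\rho<\infty$ a.s., $\EE[B_\rho^-]<\infty$, and for $x\in\R$, $y\ge0$,
\begin{multline}\label{eq:id}
\EE[(x-B_\rho)^+]-x-(y-x)\PP[\bar B_\rho\ge y]\\
=\EE[(x-B_\rho)^+;\bar B_\rho\ge y]+\EE[(B_\rho-x)^+;\bar B_\rho<y].
\end{multline}
If $\EE[B_\rho]=0$, then $(B_{t\wedge\rho})$ is a uniformly integrable martingale.
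\end{Lemma}

\begin{proof}
Fix $\epsilon>0$ and let $m=\min\{0,\xi_1(\epsilon),\dots,\xi_k(\epsilon)\}$. A time $t\in[H_\epsilon,\rho)$ lies in some $[\tau_{i-1},\tau_i)$, so $B_t>\xi_i(\bar B_t)\ge m$. As $B$ is unbounded below, $\rho<\infty$. For a stopping time $\sigma\le\rho$, the inequality $B_\sigma<m$ forces $\sigma<H_\epsilon$. Since $\epsilon-B_{t\wedge H_\epsilon}$ is a non-negative local martingale,
\[
\EE[B_\sigma^-;B_\sigma<m]\le\EE[\epsilon-B_{\sigma\wedge H_\epsilon}]\le\epsilon .
\]
Thus the family $\{B_\sigma^-:\sigma\le\rho\}$ is uniformly integrable. Consequently $B$ stopped at $\rho\wedge H_y$, which is bounded above, is a uniformly integrable martingale. The equality $\EE[B_{\rho\wedge H_y}]=0$ can be written as
\[
\EE[x-B_\rho;\bar B_\rho<y]=x+(y-x)\PP[\bar B_\rho\ge y],
\]
and subtracting it from $\EE[(x-B_\rho)^+]$ gives \eqref{eq:id}.

Finally let $\EE[B_\rho]=0$ and $U_j=B_{\rho\wedge H_j}$. As $j\to\infty$ we have $U_j\to B_\rho$ a.s.\ and $\EE[U_j^+]=\EE[U_j^-]\to\EE[B_\rho^-]=\EE[B_\rho^+]$. By Scheff\'e's lemma $U_j\to B_\rho$ in $L^1$, and we may pass to the limit in $B_{t\wedge\rho\wedge H_j}=\EE[U_j\mid\mathcal F_t]$.
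\end{proof}

\subsection{The Induction Hypothesis}\label{sec:ind}

Write $X=B_{\tau_{n-1}}$ and $S=\bar B_{\tau_{n-1}}$. We assume that the conclusions of Theorem~\ref{thm:main} hold for the first $n-1$ marginals, that $\xi_1,\dots,\xi_{n-1}$ are non-decreasing and finite on $(0,\infty)$, and that
\begin{equation}\label{eq:g}
g_n(x,y)=\EE[(x-X)^+;S\ge y]\qquad\text{on }\Delta=\{(x,y)\in\R\times[0,\infty):x\le y\}.
\end{equation}
For $n=1$ there is nothing to assume, because $X=S=0$ and both sides of \eqref{eq:g} vanish. From now on we drop the index $n$ from $\mu_n,c_n,g_n,F_n,\xi_n,K_n$.

Let $h(x)=c(x)-\EE[(X-x)^+]$. This is $c_n-c_{n-1}$ if $n\ge2$ and $c_1(x)-x^-$ if $n=1$, so $h\ge0$. Since $X$ is centred, \eqref{eq:id} for $\rho=\tau_{n-1}$ and \eqref{eq:g} give
\begin{equation}\label{eq:F}
c(x)-g(x,y)=h(x)+(y-x)\PP[S\ge y]+\EE[(X-x)^+;S<y]\qquad\text{on }\Delta.
\end{equation}
Divide by $y-x$. As $x\to-\infty$ we get $F(x,y)\to1$. As $x\uparrow y$, the last term contributes $0$ by dominated convergence, because $X\le S<y$. Also $h(x)/(y-x)$ tends to $-h'(y-)$ if $h(y)=0$ and to $\infty$ otherwise. So $F(\cdot,y)$ is a continuous map from $[-\infty,y]$ to $[0,\infty]$. Hence $\xi(y)$ and $K(y)$ are well defined, and
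\[
\PP[S\ge y]\le K(y)\le1,\qquad\text{in particular }K(0)=1.
\]

We now introduce the \emph{contact set}
\[
Z(y)=\{x\in(-\infty,y]:\Phi(x,y)=0\},\qquad\Phi(x,y)=c(x)-g(x,y)-(y-x)K(y)\ge0 .
\]
A real $x<y$ belongs to $Z(y)$ exactly when it minimises $F(\cdot,y)$. By \eqref{eq:F},
\begin{equation}\label{eq:edge}
\Phi(y,y)=h(y)\qquad\text{and}\qquad\Phi(x,0)=h(x).
\end{equation}
If $y$ is a minimiser then $F(y,y)<\infty$, so $h(y)=0$ and $y\in Z(y)$. Thus $\xi(y)\in Z(y)$ whenever $\xi(y)$ is finite.

\subsection{Properties of $\xi_n$}

\begin{Lemma}[Monotonicity]\label{lem:xi}\leavevmode
\begin{itemize}
\item[(a)] $\xi(y)$ is finite for $y>0$, and $\xi(y)\to\infty$ as $y\to\infty$.
\item[(b)] If $x\in Z(y)$ and $y<y'$, then $x\le\xi(y')$. In particular $\xi$ is non-decreasing.
\item[(c)] The set $\{(x,y)\in\Delta:x\in Z(y)\}$ is closed.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) Let $y>0$. By \eqref{eq:g}, $g(x,y)/(y-x)$ is non-decreasing in $x<y$. The derivative of $c(x)/(y-x)$ is almost everywhere
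\begin{equation}\label{eq:psi}
\frac{\psi_y(x)}{(y-x)^2},\qquad\text{where }\psi_y(x)=\int_{(x,\infty)}(u-y)\,\mu(\dd u),
\end{equation}
and $\psi_y$ is non-decreasing on $(-\infty,y]$. So if $a\le y$ and $\psi_y(a)\le0$, then $F(\cdot,y)$ is non-increasing on $[-\infty,a]$ and $\xi(y)\ge a$. For fixed $y$ this applies to some real $a$, since $\psi_y(-\infty)=-y<0$. For fixed $a$ it applies to all large $y$.

(b) Put $L=K(y)-\PP[S\ge y]\ge0$. Using \eqref{eq:F} at $y$ and at $y'$ we find, for $u\le x$,
\[
F(u,y')=\PP[S\ge y']+\frac{\Phi(u,y)}{y'-u}+L\,\frac{y-u}{y'-u}
+\EE\left[\frac{(X-u)^+}{y'-u};\ y\le S<y'\right].
\]
The second term is non-negative and vanishes at $u=x$. The last two are non-increasing in $u$, as $y<y'$ and $X\le S<y'$. Hence $F(u,y')\ge F(x,y')$ for all $u\le x$, and so $\xi(y')\ge x$.

(c) By \eqref{eq:osc}, $X=y$ a.s.\ on $\{S=y\}$. Dominated convergence in \eqref{eq:g} then shows that $g$ is continuous on $\Delta$. Therefore $K(y)=\inf_{x<y}F(x,y)$ is upper semicontinuous and $\Phi$ is lower semicontinuous. The set in question is $\{\Phi\le0\}$.
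\end{proof}

Conditions (ii) and (iii) enter the proof only through the next lemma.

\begin{Lemma}[Contact Sets]\label{lem:C}
Under Assumption~\ref{ass} the following holds:
\begin{equation}\label{eq:C}\tag{$\mathrm C_n$}
Z(y)\text{ is an interval for each }y>0,\text{ and }Z(0)\text{ is empty or a half-line }(-\infty,a].
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:edge}, $Z(0)=\{x\le0:h(x)=0\}$. For $n\ge2$ the claim about $Z(0)$ is (iii), and for $n=1$ this set is $(-\infty,l_1]\cap\R$.

Let $y>0$. If $n=1$, then $\Phi(\cdot,y)$ is convex and non-negative, so its zeros form an interval. If $y\ge r_n$, then $\psi_y(y)=0$ in \eqref{eq:psi}, so $F(\cdot,y)$ is non-increasing and $Z(y)$ is an interval ending at $y$. In the remaining case (ii) applies. No minimiser lies below $l_n$, because $\psi_y=-y<0$ there, so $\xi(y)$ is the only minimiser. If $\xi(y)<y$, then also $\Phi(y,y)=c_n(y)-c_{\imath_n(y;y)}(y)>0$. Hence $Z(y)=\{\xi(y)\}$.
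\end{proof}

\begin{Lemma}[Every Point is a Contact Point]\label{lem:eta}
Under \eqref{eq:C}, $\xi$ is right-continuous. For every $x\in\R$ the level $\eta(x)=\min\{y\ge0:\xi(y)\ge x\}$ exists, and $x\in Z(\eta(x))$.
\end{Lemma}

\begin{proof}
No point of $Z(y)$ exceeds $\xi(y)$. Indeed, such a point could only be $y$, and then by \eqref{eq:C} all points of $(\xi(y),y)$ would be minimisers. By Lemma~\ref{lem:xi}(c), $\xi(y+)$ belongs to $Z(y)$ if it is finite. So $\xi(y+)=\xi(y)$, and $\eta(x)$ exists by Lemma~\ref{lem:xi}(a).

Let $y=\eta(x)$. If $y>0$, then $\xi(y-)\le x\le\xi(y)$ and both bounds lie in the interval $Z(y)$, the lower one by Lemma~\ref{lem:xi}(c). If $y=0$, then $x\le\xi(0)$ and $\xi(0)$ lies in the half-line $Z(0)$.
\end{proof}

\subsection{Basic Properties of the Embedding}

By Lemma~\ref{lem:xi}, Lemma~\ref{lem:stop} applies to $\rho=\tau_n$. In particular $\tau_n<\infty$. Write
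\[
Y=B_{\tau_n},\qquad T=\bar B_{\tau_n},\qquad
\tilde c(x)=\EE[(x-Y)^+]-x,\qquad\tilde K(y)=\PP[T\ge y].
\]
We define $\tilde c$ through put prices because $Y$ is not yet known to be centred.

\begin{Lemma}[Relations Between $Y$ and $T$]\label{lem:path}
We have $Y\le\xi(T)$. For $y\ge0$ and real $x\le\xi(y)$,
\begin{equation}\label{eq:events}
\{Y<x,\ T\ge y\}=\{X<x,\ S\ge y\},\qquad\text{and $Y=X$ on this event.}
\end{equation}
Consequently, for such $x$ and $y$,
\begin{equation}\label{eq:tilde}
\tilde c(x)-g(x,y)-(y-x)\tilde K(y)=\EE[(Y-x)^+;T<y].
\end{equation}
\end{Lemma}

\begin{proof}
The first claim follows from the right-continuity of $\xi$. Suppose that $\tau_n>\tau_{n-1}$. Then $X>\xi(S)$. Also $Y\ge\xi(T)$: otherwise $Y<\xi(T)\le T$, so just before $\tau_n$ we would have $\bar B=T$ and $B<\xi(\bar B)$, contrary to the definition of $\tau_n$. As $\xi$ is non-decreasing, neither event in \eqref{eq:events} can then occur. If $\tau_n=\tau_{n-1}$, then $(Y,T)=(X,S)$. This proves \eqref{eq:events}, and \eqref{eq:tilde} follows from \eqref{eq:id} and \eqref{eq:g}.
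\end{proof}

\subsection{Embedding Property}

\begin{Proposition}[Embedding]\label{prop:emb}
$B_{\tau_n}\sim\mu_n$, and $(B_{t\wedge\tau_n})$ is a uniformly integrable martingale.
\end{Proposition}

\begin{proof}
The function
\[
D(x)=c(x)-\tilde c(x)=\int(x-u)^+\mu(\dd u)-\EE[(x-Y)^+]
\]
is Lipschitz and tends to $0$ at $-\infty$. Fix a point $x$ which is not an atom of $\mu$ or of the laws of $X$ and $Y$, so that $D'(x)=\mu((-\infty,x))-\PP[Y<x]$. Let $y=\eta(x)$, and note that $x\le\xi(y)\le y$.

On $\{T<y\}$ we have $Y\le\xi(T)<x$. Hence \eqref{eq:tilde} and \eqref{eq:events} give
\begin{equation}\label{eq:actual}
\begin{split}
\tilde c(x)&=g(x,y)+(y-x)\tilde K(y),\\
\PP[Y<x]&=1-\tilde K(y)+\PP[X<x,\ S\ge y].
\end{split}
\end{equation}
The target law satisfies the same relations. Indeed, by Lemma~\ref{lem:eta} the non-negative function $\Phi(\cdot,y)$ vanishes at $x$, and if $x<y$ so does its derivative. By \eqref{eq:g} these two facts read
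\begin{equation}\label{eq:target}
\begin{split}
c(x)&=g(x,y)+(y-x)K(y),\\
\mu((-\infty,x))&=1-K(y)+\PP[X<x,\ S\ge y]\qquad\text{if }x<y.
\end{split}
\end{equation}
Subtract \eqref{eq:actual} from \eqref{eq:target}. We get $D(x)=(y-x)(K(y)-\tilde K(y))$ and, if $x<y$, $D'(x)=\tilde K(y)-K(y)$. Whether $x<y$ or $x=y$, it follows that $D(x)D'(x)\le0$.

This holds for all but countably many $x$, so the locally Lipschitz function $D^2$ is non-increasing. Its limit at $-\infty$ is $0$, hence $D\equiv0$ and $Y\sim\mu$. In particular $\EE[Y]=0$, and Lemma~\ref{lem:stop} gives uniform integrability.
\end{proof}

\subsection{Law of the Maximum}

It remains to identify $\tilde K$ and to obtain \eqref{eq:g} for the next step.

\begin{Proposition}[Law of the Maximum]\label{prop:max}
$\PP[\bar B_{\tau_n}\ge y]=K_n(y)$ for all $y\ge0$, and
\[
g_{n+1}(x,y)=\EE[(x-Y)^+;T\ge y]\qquad\text{on }\Delta.
\]
\end{Proposition}

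\begin{proof}
We have $K(0)=1=\tilde K(0)$. For $y>0$ and $x<\xi(y)$, \eqref{eq:tilde} with $\tilde c=c$ gives
\[
F(x,y)=\tilde K(y)+\EE\left[\frac{(Y-x)^+}{y-x};\ T<y\right].
\]
Let $x\uparrow\xi(y)$. The left side tends to $K(y)$. On $\{T<y\}$ we have $Y\le\xi(y)$ and $Y<y$, so the integrand lies in $[0,1]$ and tends to $0$. Hence $K(y)=\tilde K(y)$.

Now let $(x,y)\in\Delta$. If $x\le\xi(y)$, then $\imath_{n+1}(x;y)=\imath_n(x;y)$, so $g_{n+1}(x,y)=g_n(x,y)$ and the claim follows from \eqref{eq:g} and \eqref{eq:events}. If $x>\xi(y)$, then $g_{n+1}(x,y)=c(x)-(y-x)K(y)$. This is the left side of \eqref{eq:id} for $\rho=\tau_n$, and the last term of \eqref{eq:id} vanishes because $Y\le\xi(y)<x$ on $\{T<y\}$.
\end{proof}

Lemma~\ref{lem:xi} and Propositions~\ref{prop:emb} and~\ref{prop:max} give the hypothesis of Section~\ref{sec:ind} with $n+1$ in place of $n$. This proves Theorem~\ref{thm:main}.\qed

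\section{Discussion of Assumption \ref{ass}}\label{sec:discussion}

We first show that (iii) does not follow from (i) and (ii). We then show that the property isolated in Lemma~\ref{lem:C} is exactly what the construction requires.

\subsection{Counterexample Without Assumption \ref{ass}(iii)}\label{sec:example}

Let $\mu_1=\frac13\delta_{-2}+\frac23\delta_1$ and let $\mu_2$ be uniform on $[-3,3]$. On this interval $c_2(x)=(3-x)^2/12$, and
\[
12\,(c_2-c_1)(x)=\begin{cases}(3+x)^2&\text{on }[-3,-2],\\(1+x)^2&\text{on }[-2,1],\\(3-x)^2&\text{on }[1,3].\end{cases}
\]
So (i) holds, while (iii) fails at $a=-1$. We check (ii).

Let $0<y<1$. The only minimiser of $F_1(\cdot,y)$ is $\xi_1(y)=-2$. For $x\le-2$ we have $F_2(x,y)\ge F_1(x,y)\ge K_1(y)$, where the first inequality is strict at $x=-2$ and the second for $x<-2$. For $-2<x<y$,
\[
F_2(x,y)=K_1(y)+\frac{(1+x)^2}{12(y-x)}.
\]
The only minimiser is therefore $\xi_2(y)=-1$, and $c_2(y)>c_1(y)$.

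Let $1\le y<3$. Then $\xi_1(y)=y$, so $\imath_2(\cdot;y)=0$ and $F_2(x,y)=(3-x)^2/(12(y-x))$ on $[-3,y)$. The only minimiser is $2y-3$, and $c_2(y)>0=c_0(y)$.

Thus (i) and (ii) hold. However, $\tau_1$ is the exit time from $(-2,1)$. On $\{B_{\tau_1}=-2\}$ we have $0<\bar B_{\tau_1}<1$ a.s., so $\xi_2(\bar B_{\tau_1})=-1$ and $\tau_2=\tau_1$. Hence $B_{\tau_2}$ has an atom at $-2$, and its law is not $\mu_2$. The step of \cite{OS} which fails is the assertion, in the proof of Proposition~3.5, that $\xi_n$ sweeps out the whole support of $\mu_n$: here $\xi_2(0+)=-1$ while $l_2=-3$.

\subsection{A Necessary and Sufficient Condition}

By Section~\ref{sec:proof}, condition $(\mathrm C_i)$ makes sense as soon as $(\mathrm C_1),\dots,(\mathrm C_{i-1})$ hold.

\begin{Theorem}[Exact Criterion]\label{thm:iff}
Let Assumption~\ref{ass}(i) hold. The conclusions of Theorem~\ref{thm:main} are true if and only if $(\mathrm C_1),\dots,(\mathrm C_n)$ hold. If (ii) holds as well, they are true if and only if (iii) holds.
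\end{Theorem}

\begin{proof}
Sufficiency was proved in Section~\ref{sec:proof}. For necessity, suppose that the conclusions are true. By induction we may assume $(\mathrm C_1),\dots,(\mathrm C_{n-1})$, so that Section~\ref{sec:ind} and Lemma~\ref{lem:xi} are available.

The function $\xi^+(y)=\xi(y+)$ is non-decreasing and right-continuous, and $\xi(y)\le\xi^+(y)\le y$. Let $\sigma\le\tau_n$ be the time obtained from Definition~\ref{def:tau} with $\xi^+$ in place of $\xi_n$, so that $B_\sigma\le\xi^+(\bar B_\sigma)$. We claim that $\sigma=\tau_n$ a.s. This is clear unless $\bar B_\sigma$ is one of the countably many $y$ with $\xi(y)<\xi^+(y)$. Fix such a $y$. On $\{\bar B_\sigma=y\}$, \eqref{eq:osc} gives $\sigma=H_y$ a.s., and hence $y\le\xi^+(y)$. By \eqref{eq:osc} again, there are times $t>\sigma$ arbitrarily close to $\sigma$ with $B_t=y<\bar B_t$. At these times $B_t\le\xi(\bar B_t)$, which proves the claim.

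The proof of Lemma~\ref{lem:path} therefore applies with $\xi^+$ in place of $\xi$. As $\tilde c=c$ and $\tilde K=K$, \eqref{eq:tilde} becomes
\[
\Phi(x,y)=\EE[(Y-x)^+;T<y],\qquad x\le\xi^+(y).
\]
The right side is non-increasing in $x$, and it is zero when $y=0$. Since $Z(y)\subset(-\infty,\xi^+(y)]$ by Lemma~\ref{lem:xi}(b), condition \eqref{eq:C} follows.

Finally, the proof of Lemma~\ref{lem:C} shows that $(\mathrm C_1)$ always holds and that, under (ii), $(\mathrm C_i)$ is equivalent to (iii) for the index $i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} J.~Az\'ema and M.~Yor. Une solution simple au probl\`eme de Skorokhod. In \emph{S\'eminaire de Probabilit\'es XIII}, Lecture Notes in Math.\ 721, 90--115. Springer, 1979.

\bibitem{BCH} M.~Beiglb\"ock, A.~M.~G.~Cox and M.~Huesmann. The geometry of multi-marginal Skorokhod embedding. \emph{Probab.\ Theory Related Fields} 176, 1045--1096, 2020.

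\bibitem{BD} D.~Blackwell and L.~E.~Dubins. A converse to the dominated convergence theorem. \emph{Illinois J.\ Math.} 7, 508--514, 1963.

\bibitem{BHR} H.~Brown, D.~Hobson and L.~C.~G.~Rogers. The maximum maximum of a martingale constrained by an intermediate law. \emph{Probab.\ Theory Related Fields} 119, 558--578, 2001.

\bibitem{HOST} P.~Henry-Labord\`ere, J.~Ob\l\'oj, P.~Spoida and N.~Touzi. The maximum maximum of a martingale with given $n$ marginals. \emph{Ann.\ Appl.\ Probab.} 26, 1--44, 2016.

\bibitem{Ho} D.~Hobson. The maximum maximum of a martingale. In \emph{S\'eminaire de Probabilit\'es XXXII}, Lecture Notes in Math.\ 1686, 250--263. Springer, 1998.

\bibitem{KTT} S.~K\"allblad, X.~Tan and N.~Touzi. Optimal Skorokhod embedding given full marginals and Az\'ema--Yor peacocks. \emph{Ann.\ Appl.\ Probab.} 27, 686--719, 2017.

\bibitem{MY} D.~B.~Madan and M.~Yor. Making Markov martingales meet marginals: with explicit constructions. \emph{Bernoulli} 8, 509--536, 2002.

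\bibitem{Ob} J.~Ob\l\'oj. The Skorokhod embedding problem and its offspring. \emph{Probab.\ Surv.} 1, 321--390, 2004.

\bibitem{OS} J.~Ob\l\'oj and P.~Spoida. An iterated Az\'ema--Yor type embedding for finitely many marginals. arXiv:1304.0368, 2013. Journal version: \emph{Ann.\ Probab.} 45, 2210--2247, 2017.

\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem{Ro} L.~C.~G.~Rogers. The joint law of the maximum and terminal value of a martingale. \emph{Probab.\ Theory Related Fields} 95, 451--466, 1993.

\bibitem{To} D.~M.~Topkis. Minimizing a submodular function on a lattice. \emph{Oper.\ Res.} 26, 305--321, 1978.

\end{thebibliography}

\end{document}
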